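\documentclass[aps,pra,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{Loss of coherence of a free charge in thermal radiation
beyond the dipole approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A free charged particle in blackbody radiation is studied with the full
minimal coupling Hamiltonian. Recoil and the quadratic term are kept, and
neither the dipole approximation nor an infrared cut off is used. For any
charge and any drift velocity below $c$, an explicit reduced density matrix
is proved to be correct in trace norm, with an error that vanishes as a power
of the velocity spread $w$ of the packet. The dipole solution is controlled
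up to times of order $1/w$. The present one holds beyond times of order
$1/w^2$, on which thermal decoherence between momenta takes place. Three
contributions are found, due to soft photons, to Thomson scattering and to
the dressing cloud. The second makes the purity decay exponentially, and the
third keeps the spatial coherence length of a drifting packet finite.
\end{abstract}

\maketitle

\section{Introduction}

A quantum system that becomes entangled with its surroundings loses the phase
relations between the components of its state \cite{JZ}. A charged particle
cannot be separated from the electromagnetic field, and a free charge in
blackbody radiation is the simplest case in which this process can be followed
starting from QED.

Most treatments of a free wave packet rest on the dipole approximation
\cite{BC,DS,BCP,TWK}. With this approximation, and dropping the term quadratic
in the vector potential, Bellomo, Compagno and Petruccione \cite{BCP} solved
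the problem exactly. In units $\hbar=c=k_B=1$, they found constant momentum
populations and, at large times, the decay
\begin{equation}\label{dipole}
 |\rho^{p,p'}(t)|\sim\exp\left[-\frac{2\alpha T}{3m^2}(p-p')^2\,t\right].
\end{equation}
For a packet of momentum width $\Delta p$ and a cut off frequency $\Omega$,
their solution holds up to the spreading time
$\tau_d\approx m/(\Omega\Delta p)$. The decay (\ref{dipole}) takes longer than
$\tau_d$ by a factor of order $(\Omega/\alpha T)(m/\Delta p)$. For a slowly
spreading packet of given charge, the approximation therefore ends before the
effect begins.

Beyond the dipole approximation, decoherence has been computed for prescribed
paths \cite{Ford,BP}, without recoil or with a linearized dispersion relation
\cite{VDG,SH}, semiclassically \cite{Haba}, and by resumming infrared terms
\cite{KN}. Thomson scattering has been treated separately, with Markovian
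master equations \cite{JZ,GF,MHS,SM}. To our knowledge, none of these results
comes with an error bound for the full Hamiltonian on the decoherence time
scale. Rigorous kinetic limits exist for confined systems \cite{Davies} and
for lattice particles \cite{DRF,DRS}. The closest result in the continuum is
due to Erd\H{o}s \cite{Erdos}. It gives the weak limit of the Wigner function
for a particle linearly coupled to phonons with smooth dispersion and bounded
occupation numbers, assumptions that exclude thermal photons. For the full
Hamiltonian at $T=0$ and small charge, scattering states were constructed in
Ref.~\cite{CFP}.

Here we determine the whole reduced density matrix for the full Hamiltonian at
$T>0$, with a trace norm error bound that remains small beyond the decoherence
time. The charge is arbitrary and the drift velocity is treated to all orders.
The single terms of the result have forms anticipated in the works above. What
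is new is the proof that together they give the true state. This establishes
the rate in Eq.~(\ref{dipole}) at the times where it matters, and shows which
effects must be added to it. The proof combines the Bloch--Nordsieck
transformation \cite{BN}, a smoothing estimate of Kato's type \cite{Kato}, and
a division of the field into independent pieces, as in repeated interaction
models \cite{AP}.

Section \ref{model} defines the model. Section \ref{analysis} states the
result and examines it in momentum and coordinate space. Section \ref{interp}
identifies the part of the field behind each contribution, and Sec.~\ref{concl}
contains our conclusions. The proof is in Appendixes \ref{appA}, \ref{appB}
and \ref{appC}.

\section{Model}\label{model}

We consider a spinless particle of mass $m$ and charge $e$ in the Coulomb
gauge, with Hamiltonian
\begin{equation}\label{H}
 H=\frac{1}{2m}\,[p-eA(x)]^2+H_F .
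\end{equation}
We put $\alpha=e^2$ and take $\Omega$ as the unit of frequency. The ultraviolet
cut off is a smooth, real and even function $\kappa(\omega)$, with
$\kappa(0)=1$ and $\kappa=0$ for $|\omega|\ge1$.

The thermal state is represented as the vacuum $|0\rangle$ of a field with
frequencies of both signs \cite{AW,JP}. A quantum of negative frequency is a
photon removed from the bath. A mode is labelled by $\omega\in\mathbb R$, a
unit vector $n$ and one of two polarization vectors $\varepsilon\perp n$, and
its wave vector is $k=\omega n$. An integral sign without a measure stands for
$\sum_\varepsilon\int dn\int d\omega$, with the principal value taken at
$\omega=0$. Writing $\phi(F)=b(F)+b^\dagger(F)$, we have
$H_F=\int\omega\,b^\dagger b$ and
\begin{equation}
 eA(x)=\phi(g\,e^{-ik\cdot x}),\qquad
 g=\frac{\sqrt\alpha}{2\pi}\,\kappa(\omega)
 \sqrt{\frac{\omega}{1-e^{-\omega/T}}}\;\varepsilon .
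\end{equation}
The function $g$ is smooth in $\omega$, also at $\omega=0$. The operator $H$
commutes with complex conjugation in the momentum representation, so it has
self-adjoint extensions. We use only unitarity and Duhamel's formula, and the
choice of extension plays no role.

The initial state is $e^{imv_0\cdot x}\psi(x)\otimes|0\rangle$, with
$|v_0|<1$. The normalized packet $\psi$ satisfies, for some $P\ge1$,
\begin{equation}\label{packet}
 \|e^{|p|/P}\psi\|\le K_0,\qquad \||x|^\mu\psi\|\le K_\mu\quad(\mu=1,2,\dots).
\end{equation}
This includes the narrow Gaussian packets of Ref.~\cite{BCP}, for which
$P\approx\Delta p$, and Gaussian packets of any fixed width, for which $P=1$.
The only small parameter is the velocity spread
\begin{equation}
 w=P/m .
\end{equation}

\subsection{System evolution}

From now on $x$ is measured from $v_0t$, $p$ is measured from $mv_0$, and the
field is in the interaction picture. Up to a constant,
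\begin{equation}\label{Ht}
 H(t)=\frac{1}{2m}\,[p-\phi(ge^{i\vartheta})]^2-\phi(v_0\cdot g\,e^{i\vartheta}),
 \qquad \vartheta=ut-k\cdot x,\qquad u=\omega-k\cdot v_0 .
\end{equation}
The second term is not small, but it can be removed exactly. Let
$Z(F)=\exp[b^\dagger(F)-b(F)]$ and
\begin{equation}\label{B}
 f=\frac{v_0\cdot g}{u},\qquad h=g+kf,\qquad G=f\,(e^{i\vartheta}-1),\qquad
 \chi=\int f^2\sin\vartheta,\qquad B(t)=e^{-i\chi}Z(G).
\end{equation}
Although $f$ is not square integrable, $G$ is, so $B(t)$ is unitary. The
function $h$ is smooth in $\omega$. In Appendix \ref{appA} we show that the
dressed state $B(t)^\dagger\Psi(t)$ evolves, up to a constant, with
\begin{equation}\label{Hd}
 H'(t)=\frac{1}{2m}\,[p-p_*-\phi(he^{i\vartheta})+\cA(x,t)]^2,\qquad
 p_*=\int(kf^2+2gf),\qquad \cA=2\int hf\cos\vartheta .
\end{equation}
The classical potential $\cA$ is a short initial transient. Every coupling to
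the field now carries a factor $1/m$.

\section{Reduced density matrix analysis}\label{analysis}

The result involves two maps on density matrices. The first is
\begin{equation}\label{C}
 (\cC\rho)(x,x')=e^{-\Lambda(x-x')}\rho(x,x'),\qquad
 \Lambda(X)=\int f^2\,(1-e^{-ik\cdot X}).
\end{equation}
The second is the Lindblad generator
\begin{equation}\label{L}
 \cL\rho=-i[E(p-p_*),\rho]-\frac1{m^2}\sum_{j,j'}D_{jj'}[p_j,[p_{j'},\rho]]
 +\int d^3q\,\nu(q)\,\big(e^{-iq\cdot x}\rho\,e^{iq\cdot x}-\rho\big),
\end{equation}
with coefficients
\begin{gather}
 E(p)=\frac{p^2}{2m}-\frac1{m^2}\int\frac{[h\cdot(p-k/2)]^2}{u},\qquad
 D_{jj'}=\pi\int h_jh_{j'}\,\delta(u),\label{ED}\\
 \nu(q)=\frac{\pi}{m^2}\iint(h\cdot h')^2\,\delta(u+u')\,\delta^3(q-k-k').
 \label{nu}
\end{gather}
Here $h'$, $u'$ and $k'$ refer to a second mode. The function $\nu$ is
integrable (Appendix \ref{appB}), and we put $\gamma=\int d^3q\,\nu(q)$. Both
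$\cC$ and $e^{t\cL}$ are averages of unitary conjugations, hence contractions
in the trace norm $\|\cdot\|_1$.

\begin{theorem}
Fix $\alpha>0$, $T>0$, $|v_0|<1$, the function $\kappa$ and the constants in
Eq.~(\ref{packet}). Let $\rho(t)$ be the exact reduced density matrix of the
particle. There is a constant $C$, independent of $m$, $P$, $\psi$ and $t$,
such that for all $t\ge w^{-1/2}$
\begin{equation}\label{main}
 \big\|\rho(t)-\cC\,e^{t\cL}\,\cC\rho(0)\big\|_1\le C\,w^{1/7}\,(1+w^2t)^4 .
\end{equation}
If $v_0=0$, then $\cC$ is the identity and the bound holds for all $t\ge0$.
\end{theorem}

In these units $\tau_d$ is of order $w^{-1}$ and the decay (\ref{dipole}) takes
a time of order $w^{-2}$. The error in Eq.~(\ref{main}) is small for
$t\ll w^{-2-1/28}$, which covers a diverging number of decoherence times.

The state $\rho_{\rm eff}=\cC e^{t\cL}\cC\rho(0)$ can be written in closed
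form. We remove the evolution generated by $E$ and take the characteristic
function $\tilde\rho(\xi,X)=\tr[\rho\,e^{i(\xi\cdot x+X\cdot p)}]$, which is
the Fourier transform of $\rho^{p,p'}$ at fixed $p'-p=\xi$. The function $E$ is
quadratic, with constant Hessian $E''=1/m+O(m^{-2})$. A kick $e^{-iq\cdot x}$
at time $s$ therefore multiplies $\tilde\rho$ by $e^{-iq\cdot X_s}$, where
$X_s=X-sE''\xi$. It follows that
$\tilde\rho_{\rm eff}(t)=e^{-\Gamma}\tilde\rho(0)$, with the decoherence
function
\begin{equation}\label{Gamma}
 \Gamma(\xi,X;t)=\frac{t}{m^2}\,\xi\cdot D\xi
 +\int_0^t ds\int d^3q\,\nu(q)\,(1-e^{-iq\cdot X_s})+\Lambda(X)+\Lambda(X_t).
\end{equation}

\subsection{Momentum space}

For $v_0=0$, Eqs.~(\ref{ED}) and (\ref{nu}) give
\begin{equation}\label{rest}
 D=\frac{2\alpha T}{3},\qquad
 E=\frac{p^2}{2m}\Big(1-\frac{\delta m}{m}\Big),\qquad
 \gamma=\frac{8\alpha^2}{3\pi m^2}\int_0^\infty d\omega\,
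 \kappa^4\omega^2n_B(1+n_B),
\end{equation}
where $\delta m=(4\alpha/3\pi)\int_0^\infty\kappa^2d\omega$ and $n_B$ is the
Planck occupation number. The first two expressions reproduce the thermal rate
and the mass increase of Ref.~\cite{BCP}. The third is the Thomson scattering
rate, stimulated emission included. For $T\ll1$ it becomes
$8\pi\alpha^2T^3/9m^2$.

In the unscattered part of the state, the element $\rho^{p,p'}$ decays at the
rate
\begin{equation}\label{rate}
 \frac{2\alpha T}{3m^2}(p-p')^2+\gamma .
\end{equation}
Both terms are of order $m^{-2}$, so a large mass does not justify dropping the
quadratic term in Eq.~(\ref{H}). For $T\ll1$ the second term dominates when
$(p-p')^2<4\pi\alpha T^2/3$. The scattered part has weight $1-e^{-\gamma t}$,
and the populations are no longer constant. They obey a linear Boltzmann
equation with kernel $\nu$.

For a drifting packet $D$ is anisotropic. With $V=|v_0|$, its eigenvalues along
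and across $v_0$ are
\begin{equation}
 D_\parallel=\frac{\alpha T}{V^3}\Big[\frac{V}{1-V^2}-\operatorname{artanh}V\Big],
 \qquad
 D_\perp=\frac{\alpha T}{V}\operatorname{artanh}V-\frac{1-V^2}{2}D_\parallel .
\end{equation}
There is also dissipation. From $h(-\omega)=e^{-\omega/2T}h(\omega)$ we get
$\nu(-q)=e^{-v_0\cdot q/T}\nu(q)$. To first order in $v_0$, the mean force in
Eq.~(\ref{L}) is then $-(v_0/6T)\int d^3q\,q^2\nu(q)$. For $T\ll1$ this is the
known Compton drag $-\frac43\sigma_T(\pi^2T^4/15)\,v_0$, with
$\sigma_T=8\pi\alpha^2/3m^2$.

\subsection{Coordinate space}

Since $\cC$ acts last, at every time
\begin{equation}\label{space}
 |\rho_{\rm eff}(x,x')|\le e^{-\operatorname{Re}\Lambda(x-x')}
 \sqrt{\rho_{\rm eff}(x,x)\,\rho_{\rm eff}(x',x')},
\end{equation}
where
\begin{equation}
 \operatorname{Re}\Lambda(X)=\frac{\alpha}{4\pi^2}\int dn\,
 \frac{v_0^2-(n\cdot v_0)^2}{(1-n\cdot v_0)^2}\int_0^\infty\frac{d\omega}{\omega}\,
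 \kappa^2\coth\frac{\omega}{2T}\,[1-\cos(\omega\,n\cdot X)] .
\end{equation}
The frequency integral has the same form as the one that fixes the time
dependence in Ref.~\cite{BCP}, with $n\cdot X$ in place of $t$. Its vacuum part
grows logarithmically, and its thermal part grows as $\pi T|n\cdot X|$. For
small $v_0$ and large $X$ parallel to $v_0$, this gives
$\operatorname{Re}\Lambda\approx\alpha Tv_0^2|X|/4$. The coherence length of a
drifting packet is thus bounded by a length of order $1/(\alpha Tv_0^2)$,
whereas in the dipole solution it grows without limit.

\subsection{Linear entropy}

The linear entropy $S_{\rm lin}=1-\tr\rho^2$ is Lipschitz in the trace norm.
Up to twice the error in Eq.~(\ref{main}),
\begin{equation}\label{purity}
 1-S_{\rm lin}(t)=\int\frac{d^3\xi\,d^3X}{(2\pi)^3}\,
 |\tilde\rho(\xi,X;0)|^2\,e^{-2\operatorname{Re}\Gamma(\xi,X;t)} .
\end{equation}
Let $v_0=0$, and let $m\to\infty$ with $\psi$ and $t/m^2$ fixed. For
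$\xi\ne0$ the Riemann--Lebesgue lemma shows that the second term of
Eq.~(\ref{Gamma}) tends to $\gamma t$. Consider a minimum uncertainty Gaussian
packet with momentum variance $\Delta p^2/3$ per component. Dominated
convergence then gives the exact limit
\begin{equation}\label{entropy}
 1-S_{\rm lin}(t)\;\longrightarrow\;e^{-2\gamma t}
 \left(1+\frac{16\,\alpha T\,\Delta p^2\,t}{9m^2}\right)^{-3/2}.
\end{equation}
The dipole solution yields only a power law. In the full model the purity
decays exponentially.

For $v_0\ne0$ purity is lost much earlier. As $m\to\infty$ at fixed $\psi$ and
$t/m$, only the last two terms of Eq.~(\ref{Gamma}) survive. Taking $X$ and
$X_t$ as integration variables in Eq.~(\ref{purity}), we see that the limiting
purity falls as $(m/t)^3$ for large $t/m$.

\section{Interpretation of the three contributions}\label{interp}

The proof follows the state of the field, so it shows which quanta produce each
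term of Eq.~(\ref{Gamma}).

The first term comes from single quanta of very low frequency. At time $t$ the
packet has a size of order $wt$, while the wavelengths that matter are of order
$t$. These modes still see a pointlike packet long after the others have ceased
to do so. This is why Eq.~(\ref{dipole}) gives the right rate outside the range
in which it was derived.

The second term comes from pairs of quanta with $u+u'=0$, that is, from one
photon removed from the bath and one added to it. Their wavelengths do not grow
with time, and they resolve the spread packet.

The last two terms are due to dressing. The factor $\cC$ that acts first
describes the radiation emitted while the cloud forms, which records the
initial position and then leaves. The factor that acts last describes the
attached cloud, which records the present position. It does not feed back into
the evolution, and is a ``false'' loss of coherence in Unruh's sense
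\cite{Unruh}. As in Ref.~\cite{BCP}, it refers to the separation of particle
and field in the Coulomb gauge.

The proof also bears on initial correlations, a question raised at the end of
Ref.~\cite{BCP}. It uses only properties (i)--(iii) of $B(0)^\dagger\Psi(0)$,
listed in Appendix \ref{appA}. For any correlated state with these properties,
Eq.~(\ref{main}) holds with $\cC\rho(0)$ replaced by the reduced state of
$B(0)^\dagger\Psi(0)$. Such correlations change the initial condition and leave
$\cL$ unchanged.

\section{Summary and Conclusions}\label{concl}

We have obtained the reduced density matrix of a free charge in thermal
radiation from the full minimal coupling Hamiltonian, with a trace norm error
bound. The range of validity extends from the spreading time, of order $1/w$,
to beyond the decoherence time, of order $1/w^2$. For a packet at rest the
thermal rate of the dipole solution is confirmed, but Thomson scattering acts
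at the same order in $1/m$, changes the populations and makes the purity decay
exponentially. For a drifting packet there are also a drag and a finite spatial
coherence length.

The result is asymptotic in $w$ at fixed $T>0$. We have not computed the
constant $C$, and we do not expect the exponents to be optimal. The vacuum
logarithm between momenta found in Ref.~\cite{BCP} is of order $w^2\ln t$, so
it lies below our error. For $P$ much larger than one, the time window may end
before Thomson scattering becomes important. The window does not reach the time
of order $m^3$ on which the particle is expected to thermalize.

\appendix

\section{}\label{appA}

We first fix the scales used in all three Appendixes. Put $\tau=1+w^2t$. The
left side of Eq.~(\ref{main}) is at most 2, so we may assume that $w$ is small
and that $\tau\le w^{-1/28}$. Define
\begin{equation}\label{scales}
 L=w^{-1/200},\quad v=\tau wL,\quad r=\frac{\tau^2L^2}{w},\quad a=rL,\quad
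 \ell=w^{-5/3},\quad \lambda=v\sqrt\ell\,\ln\ell .
\end{equation}
Here $v$ will bound the velocity and $r$ the position. Time will be cut into
slices of length $\ell$, each ending with a gap of length $a$. We have
\begin{equation}
 mv\ge L,\qquad 1\le v\ell\le r/L,\qquad vt\le r/L,\qquad a\le\ell/2,\qquad
 \lambda\le w^{1/9}.
\end{equation}
A quantity is called \emph{negligible} if it is $O(w^\mu)$ for every $\mu$. We
write $\jx=(1+x^2)^{1/2}$.

\subsection{Dressed Hamiltonian}

For a derivative $\partial$ with respect to $t$ or $x$, the Weyl relations give
\begin{align}
 -iB^\dagger\partial B&=\phi(fe^{i\vartheta}\partial\vartheta)
 +\int f^2(1-2\cos\vartheta)\,\partial\vartheta,\\
 B^\dagger\phi(ge^{i\vartheta})B&=\phi(ge^{i\vartheta})+2\int gf(1-\cos\vartheta).
\end{align}
Since $\partial_t\vartheta=u$, $\nabla\vartheta=-k$ and $v_0\cdot g=uf$, we
obtain $B^\dagger HB-iB^\dagger\partial_tB=H'-\int uf^2$. This proves
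Eq.~(\ref{Hd}).

Write $\vartheta=u\,(t-\hat n\cdot x)$, with $\hat n=n/(1-n\cdot v_0)$. Only
the parts of $hf$ and $kf^2$ that are even in $\omega$ contribute to $\cA$ and
to $\nabla\chi$. These parts are smooth and compactly supported. Hence $\cA$
and $\nabla\cA$ are bounded, and for every $\mu$
\begin{equation}\label{transient}
 |\cA|+|\nabla\cA|+|\nabla\chi|\le C_\mu(\jx/t)^\mu .
\end{equation}

At fixed $n$ and $\varepsilon$, let $y$ be the variable Fourier conjugate to
$u$. It is the time at which a quantum passes the origin. In this
representation $he^{i\vartheta(x,s)}$ is a Schwartz function of
$y-s+\hat n\cdot x$. So are $k\cdot h\,e^{i\vartheta}$ and
$\nabla G=-i\hat n\,(v_0\cdot g)\,e^{i\vartheta}$. If a set $I$ of values of
$y$ has distance at least $d$ from $s$, it follows that
\begin{equation}\label{local}
 \|1_Ihe^{i\vartheta}\|+\|1_I\,k\cdot h\,e^{i\vartheta}\|\le C_\mu(\jx/d)^\mu,
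 \qquad \|1_I[G(x,s)-G(0,s)]\|\le C_\mu|x|(\jx/d)^\mu .
\end{equation}
Moreover $\|G(x,s)\|\le C(|x|+s)$.

Finally, let primes denote evaluation at $x'$. The overlap of two coherent
states is
\begin{equation}\label{overlap}
 \langle0|Z(\pm G')^\dagger Z(\pm G)|0\rangle=e^{-\Lambda(x-x')-i\chi+i\chi'} .
\end{equation}

\subsection{Initial and final dressing}

By Eq.~(\ref{overlap}), the vector
$\Psi'_0=B(0)^\dagger\,\psi\otimes|0\rangle$ has reduced state $\cC\rho(0)$.
It has three further properties:
\begin{itemize}
\item[(i)] All moments of $x$ and of the number of quanta are bounded,
uniformly in $w$.
\item[(ii)] $\|e^{\pm p_j/P}\Psi'_0\|\le C$ for each component $p_j$.
\item[(iii)] Its component with a quantum at $y\ge w^{-1/2}/2$ is negligible.
\end{itemize}
Indeed, at given $x$ the field is in a coherent state of amplitude $-G(x,0)$,
and $G(0,0)=0$. So (i) and (iii) follow from Eqs.~(\ref{packet}) and
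(\ref{local}). The function $e^{-\Lambda}$ is positive definite and entire.
Thus $\cC$ is a random kick with finite exponential moments, which gives (ii).

\begin{lemma}\label{undress}
Let $\Phi$ contain at most $w^{-1}$ quanta, all at $y<t-d$, where $d\le t$.
Suppose that $\|\jx^\mu\Phi\|\le C_\mu(d/L)^\mu$ for all $\mu\ge0$. Then the
reduced state of $B(t)\Phi$ differs negligibly from $\cC$ applied to the
reduced state of $\Phi$.
\end{lemma}

\begin{proof}
Split $G=G_<+G_>$ at $y=t-d$. On states with at most $N$ quanta,
\[
 \|Z(F)-Z(F')\|\le C\|F-F'\|\,(\|F'\|+\sqrt{N+1}).
\]
By Eq.~(\ref{local}) we may therefore replace $Z(G_<(x,t))$ by $Z(G_<(0,t))$
with negligible error. The latter acts on the field alone and drops out of the
partial trace. The factor $Z(G_>)$ acts on empty modes, so the result depends
on $\Phi$ only through its reduced state. The same argument applies if the
quanta of $\Phi$ are moved to an auxiliary system and the field is put in
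$|0\rangle$. In that case Eq.~(\ref{overlap}) shows that the kernel is
multiplied by $e^{-\Lambda(x-x')-2i\chi+2i\chi'}$. By Eq.~(\ref{transient}),
$\chi(x,t)$ may be replaced by $\chi(0,t)$, and the phases cancel.
\end{proof}

\section{}\label{appB}

Here we study a single slice. We write $p$ for $p-p_*$. Leaving out $\cA$ and
a constant, $H'$ becomes $H_0+W(s)$, with
\begin{equation}
 H_0=\frac{p^2}{2m},\qquad
 W(s)=-\frac{p\cdot\phi_s+\phi_s\cdot p}{2m}+\frac{:\!\phi_s^2\!:}{2m},\qquad
 \phi_s=\phi(he^{i\vartheta(x,s)}).
\end{equation}
Vectors may be entangled with a passive auxiliary system. The origin of time
plays no role, and we put it at the start of the slice. Let $\eta(p)$ be a
fixed smooth function of $p/mv$, with $0\le\eta\le1$, equal to 1 for
$|p|\le mv/2$ and to 0 for $|p|\ge mv$.

\subsection{Dyson terms}

Let $b_s$ be any of the four operators $b(h_je^{i\vartheta})$ and
$b(k\cdot h\,e^{i\vartheta})$ at time $s$. Each changes $p$ by at most 1. On
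vectors with $|p|\le3mv$ and at most $N$ quanta, $W$ is a finite sum
\begin{equation}\label{split}
 W(s)=\sum(b_s^\dagger X_s+Y_sb_s),\qquad \|X_s\|,\|Y_s\|\le Cv\sqrt{N+1},
\end{equation}
where $X_s$ and $Y_s$ now denote operators. For such vectors we have the
smoothing estimate
\begin{equation}\label{kato}
 \int_{-\infty}^\infty ds\,\|b_se^{-isH_0}\Xi\|^2\le CN\|\Xi\|^2 .
\end{equation}
To prove it, fix the final momentum $p$, the direction and polarization of the
absorbed quantum, and all other variables. The amplitude is at most $\sqrt N$
times
\[
 \int d\omega\,h_j\,e^{-is[u+(p-k)^2/2m]}\,\Xi(p-k;\omega,\dots),
\]
or the same with $k\cdot h$ in place of $h_j$. On the interval where
$|p-k|\le3mv$, the bracket has $\omega$-derivative at least $(1-|v_0|)/2$. Take
the bracket as integration variable. Plancherel's theorem bounds the $s$
integral of the squared modulus by $C\int d\omega\,|\Xi(p-k;\omega,\dots)|^2$.
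The Schwarz inequality in $n$ and $\varepsilon$, followed by integration over
the remaining variables, gives Eq.~(\ref{kato}).

Define
\begin{equation}
 \Xi_0(s)=e^{-isH_0}\Xi,\qquad
 \Xi_{l+1}(s)=-i\int_0^sds'\,e^{-i(s-s')H_0}W(s')\,\Xi_l(s'),\qquad
 \tilde\Xi=\sum_{l=0}^{J}\Xi_l,\quad J=30 .
\end{equation}

\begin{lemma}\label{dyson}
Let $\Xi$ have $|p|\le mv$ and at most $N\le L$ quanta. Let
$a\le\ell'\le\ell$, and suppose that
$\lambda'=(N+1)v\sqrt{\ell'}\ln\ell'\le w^{1/9}$. Then, for $s\le\ell'$ and
$l\le J$,
\begin{gather}
 \|\Xi_l(s)\|\le C\lambda'^{\,l}\|\Xi\|,\qquad
 \|\tilde\Xi(\ell')-e^{-iaH_0}\tilde\Xi(\ell'-a)\|\le C(N+1)v\sqrt a\,\|\Xi\|,
 \label{terms}\\
 \int_0^{\ell'}ds\,\|(i\partial_s-H_0-W)\tilde\Xi\|\le w^2\|\Xi\| .
 \label{residual}
\end{gather}
\end{lemma}

\begin{proof}
All terms have $|p|\le2mv$ and at most $N+2J$ quanta. With time norms taken on
$[0,\ell']$, put
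\[
 [\Xi_l]=\sup_s\|\Xi_l(s)\|+(N+1)^{-1/2}\sum\|b_s\Xi_l(s)\|_{L^2}.
\]
Equation (\ref{kato}) gives $[\Xi_0]\le C\|\Xi\|$. Its dual is
$\|\int ds\,e^{isH_0}b_s^\dagger\zeta_s\|\le C\sqrt{N+1}\,\|\zeta\|_{L^2}$.
Together with Eq.~(\ref{split}) this yields
\begin{equation}\label{step}
 \|\Xi_{l+1}(s)\|\le\sum\Big(C\sqrt{N+1}\,\|X\Xi_l\|_{L^2}+\|Yb\,\Xi_l\|_{L^1}\Big)
 \le C(N+1)v\sqrt{\ell'}\,[\Xi_l].
\end{equation}

Now consider $\|b_s\Xi_{l+1}\|_{L^2}$. By Eq.~(\ref{kato}) and Minkowski's
inequality, a term $Yb$ contributes at most
$C\sqrt{N+1}\,\|Yb\,\Xi_l\|_{L^1}$. For a term $b^\dagger X$ we need the norm
on $L^2$ of the kernel $b_se^{-i(s-s')H_0}b_{s'}^\dagger$ restricted to $s'<s$.
On any product of intervals this kernel has norm at most $C(N+1)$, by
Eq.~(\ref{kato}) and its dual. Bisect the triangle $s'<s$ repeatedly, as in
Ref.~\cite{CK}. This gives $O(\ln\ell')$ families of squares, with disjoint
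projections within each family, and diagonal triangles of side at most 1, on
which the kernel is bounded by $C(N+1)$. The norm is therefore at most
$C(N+1)\ln\ell'$.

Hence $[\Xi_{l+1}]\le C\lambda'[\Xi_l]$, which proves the first bound.
Restricting the last time integral in Eq.~(\ref{step}) to
$[\ell'-a,\ell']$ proves the second. The integrand in Eq.~(\ref{residual})
equals $\|W\Xi_J\|$, and $CLv\ell\,w^{J/9}\le w^2$.
\end{proof}

We also need a rough localization bound. Let $R_l(s)$ be the map
$\xi\mapsto\Xi_l(s)$ for $\Xi=\eta(p)\xi$. Bounding each $W$ by its norm gives
$\|R_l\|\le w^{-C}$. A commutator with a component of $x$ falls on a free
propagator, on $\eta$, or on the factor $p$ in $W$, and costs at most a factor
$C(1+vs)$. The $\mu$-fold commutator thus obeys
\begin{equation}\label{rough}
 \|\operatorname{ad}_x^\mu R_l(s)\|\le C_\mu\,w^{-C}(1+vs)^\mu ,
\end{equation}
where the power of $w$ does not depend on $\mu$. This remains true if the
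coupling functions in some of the factors $W$ are restricted to a set of values
of $y$, because the restriction does not enlarge the change in $p$.

\subsection{Reduced dynamics in one slice}

\begin{lemma}\label{second}
Let $\Xi$ contain no quanta, have $|p|\le mv$ and norm at most 2, and let
$\rho$ be its reduced state. Let $\ell/2\le\ell'\le\ell$.

(a) If $\||x|\Xi\|\le Cr$, then
\begin{equation}\label{onestep}
 \big\|\tr_F|\tilde\Xi(\ell')\rangle\langle\tilde\Xi(\ell')|-e^{\ell'\cL}\rho\big\|_1
 \le C(\lambda^3+v\sqrt r+v^{5/2}\ell),
\end{equation}
where $\tr_F$ includes the auxiliary system.

(b) For every real vector $c$ with $|c|\le1$,
\begin{equation}\label{expmom}
 \|e^{c\cdot p}\tilde\Xi(\ell')\|^2\le
 \big[1+C(\ell/m^2+v^2\ln\ell+\lambda^4)\big]\,\|e^{c\cdot p}\Xi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We write $\ell$ for $\ell'$ and use the interaction picture of $H_0$. Put
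$x(s)=x+sp/m$ and $\Delta_q=[(p-q)^2-p^2]/2m$, so that $|\Delta_q|\le Cv|q|$
for $|q|\le2$.

On states with $|p|\le2mv$, the map $\cL+i[H_0,\,\cdot\,]$ has norm at most
$Cv^2$ and changes $p$ by at most 2. By Duhamel's formula,
\begin{equation}\label{free}
 \|e^{s\cL}\rho-e^{-isH_0}\rho\,e^{isH_0}\|_1\le Cv^2s\,\|\rho\|_1 .
\end{equation}
One more iteration shows that, up to $O(v^4\ell^2)$, the state
$e^{\ell\cL}\rho$ is in the interaction picture
\begin{equation}\label{target}
 \rho-\ell(\Sigma\rho+\rho\Sigma^\dagger)
 +\frac{2\ell}{m^2}\sum D_{jj'}\,p_j\rho\,p_{j'}
 +\int_0^\ell ds\int d^3q\,\nu(q)\,e^{-iq\cdot x(s)}\rho\,e^{iq\cdot x(s)},
\end{equation}
where $\Sigma=i(E-H_0)+p\cdot Dp/m^2+\gamma/2$.

On the other side, $\Xi_1$ has no vacuum component. By Lemma \ref{dyson}, the
reduced state of $\tilde\Xi$ is, up to $O(\lambda^3)$, the sum of $\rho$ and
three contributions. They come from the vacuum component of $\Xi_2$ and from
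the components of $\Xi_1$ with one and with two quanta. We match them in turn
with the last three terms of Eq.~(\ref{target}).

\emph{Vacuum component.} It equals $K\Xi$, where
$K=-\int_0^\ell ds\,(\ell-s)\,\mathcal K(s)$ and
\[
 \mathcal K(s)=\frac1{m^2}\int[h\cdot(p-k/2)]^2e^{-is(u+\Delta_k)}
 +\frac1{2m^2}\iint(h\cdot h')^2e^{-is(u+u'+\Delta_{k+k'})}.
\]
Multiply each $\Delta$ by a parameter in $[0,1]$, and call $\mathcal K_0$ the
value at parameter zero. For every value of the parameter the phases have
$\omega$-derivative at least $(1-|v_0|)/2$. Three integrations by parts give
$|\mathcal K|,|\mathcal K_0|\le Cv^2(1+s)^{-3}$. Applied to the derivative with
respect to the parameter, they give
$|\mathcal K-\mathcal K_0|\le Cv^3(1+s)^{-2}$. Hence
$K=-\ell\int_0^\infty ds\,\mathcal K_0+O(v^2+v^3\ell)$. Since
$\int_0^\infty ds\,e^{-isu}=\pi\delta(u)-i/u$, the integral equals $\Sigma$
plus an imaginary constant, which cancels in $K\rho+\rho K^\dagger$.

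\emph{One quantum.} The amplitude is
\begin{equation}\label{one}
 \big[e^{iu\ell}e^{-ik\cdot x(\ell)}-e^{-ik\cdot x}\big]\,
 \frac{h\cdot(p-k/2)}{m\,(u+\Delta_k)}\,\Xi .
\end{equation}
For $|\omega|\le1$ we have $u+\Delta_k=u[1+O(v)]$, and the bracket has norm at
most $C\min(1,|u|\ell)$. Let $h^0$ be the value of $h$ at $\omega=0$. Replacing
the fraction by $h^0\cdot p/mu$, for all real $\omega$, changes the norm of the
vector by at most $C(v+v^2\sqrt\ell)$. Replacing next both $e^{-ik\cdot x}$ and
$e^{-ik\cdot x(\ell)}$ by 1 changes the amplitude by at most
$Cv\min(r,1/|u|)$, whose $L^2$ norm is $Cv\sqrt r$. What is left is
$(e^{iu\ell}-1)(h^0\cdot p/mu)\,\Xi$. Because
$\int du\,|e^{iu\ell}-1|^2/u^2=2\pi\ell$, its partial trace is exactly the
third term of Eq.~(\ref{target}). The error is $O(v\sqrt r)$.

\emph{Two quanta.} Let $\nu_z$ be the measure defined by Eq.~(\ref{nu}) with
$\delta(u+u'-z)$ in place of $\delta(u+u')$. The contribution is
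\[
 \int\frac{dz}{2\pi}\int\nu_z(dq)\,M_{z,q}\,\rho\,M_{z,q}^\dagger,\qquad
 M_{z,q}=\int_0^\ell ds\,e^{izs}e^{-iq\cdot x(s)} .
\]
If $\nu_z$ is replaced by $\nu_0=\nu$, Plancherel's theorem gives exactly the
last term of Eq.~(\ref{target}). We have
$M_{z,q}^\dagger M_{z,q}=F_\ell(z+\Delta_q)$, with
$F_\ell(z)=4z^{-2}\sin^2(\ell z/2)$. The trace norm error is therefore at most
\begin{equation}\label{err2}
 C\sup_{|p|\le mv}\int dz\int|\nu_z-\nu_0|(dq)\,F_\ell(z+\Delta_q).
\end{equation}

Put $c_0=(1-|v_0|)/2$ and consider first $|z|\le c_0|q|$. The delta functions
impose $\omega+\omega'=\zeta|q|$, where $\zeta=(z+v_0\cdot q)/|q|$ and
$|\zeta|\le1-c_0$. The solutions of $q=\omega n+\omega'n'$ are parametrized by
a number $\sigma$ with $|\sigma|\ge1$ and by the azimuth $\beta$ of $n$ around
$q$:
\[
 \omega=\frac{|q|}{2}(\zeta+\sigma),\qquad
 \frac{n\cdot q}{|q|}=\frac{1+\zeta\sigma}{\zeta+\sigma},\qquad
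 \frac{|n\times q|}{|q|}=\frac{\sqrt{(\sigma^2-1)(1-\zeta^2)}}{|\zeta+\sigma|}.
\]
For $\omega'$ and $n'$ one replaces $\sigma$ by $-\sigma$. Integrating the
delta function over $n$ and $n'$ gives $d\beta/(|\omega\omega'||q|)$, so
$\nu_z$ has the density
\begin{equation}\label{density}
 \nu_z(q)=\frac{2\pi}{m^2q^2}\int_{|\sigma|\ge1}\frac{d\sigma}{\sigma^2-\zeta^2}
 \int_0^{2\pi}d\beta\sum_{\varepsilon,\varepsilon'}(h\cdot h')^2 .
\end{equation}
In particular $\nu\le C/m^2q^2$, with support in $|q|\le2$. The polarization
sum is smooth in $\omega,\omega',n,n'$, and these variables have
$\zeta$-derivatives bounded uniformly in $\sigma$. Hence
\[
 |\nu_z(q)-\nu_0(q)|\le\frac{C|z|}{m^2|q|^3}\le\frac{C|z|^{1/2}}{m^2|q|^{5/2}} .
\]
Since $\int dz\,|z|^{1/2}F_\ell(z+\Delta_q)\le C(\sqrt v\,\ell+\sqrt\ell)$,
this region contributes at most $Cv^{5/2}\ell$ to Eq.~(\ref{err2}).

For $|z|>c_0|q|$ we have $F_\ell(z+\Delta_q)\le C\min(\ell^2,z^{-2})$. Both
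measures give this set of $q$ a mass at most $C\min(1,|z|)/m^2$. For $\nu_0$
this follows from Eq.~(\ref{density}). For $\nu_z$ it follows from
$q=u(\hat n-\hat n')+z\hat n'$, which forces $|u||n-n'|\le C|z|$, and from
$\int du\,\min(1,z^2/u^2)=4|z|$. This region contributes at most
$Cv^2\ln\ell$. Part (a) is proved.

For (b), let $P_F=\int k\,b^\dagger b$. Since $W$ commutes with $p+P_F$, we
have $e^{c\cdot p}\tilde\Xi=e^{-c\cdot P_F}\tilde\Xi^c$, where $\tilde\Xi^c$ is
the Dyson sum started from $e^{c\cdot p}\Xi$. On this vector $|P_F|\le2J$, so
$e^{-2c\cdot P_F}\le1+C|P_F|$. Normalize $e^{c\cdot p}\Xi$ to 1. Then
$\|\tilde\Xi^c\|\le1+w^2$ by Eq.~(\ref{residual}). It remains to bound the mean
of $|P_F|$. The term of order zero contributes nothing. The amplitude
(\ref{one}) contributes at most $Cv^2\ln\ell$. The first order term with two
quanta contributes at most $C\ell/m^2$, by the dual of Eq.~(\ref{kato}). The
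higher orders contribute at most $C\lambda^4$.
\end{proof}

\section{}\label{appC}

Here we join the slices and prove the theorem. Let $U$ be the exact propagator
of $H'$.

\subsection{First interval}

Project $\Psi'_0$ on the states with at most $L$ quanta, all at
$y<w^{-1/2}/2$, and multiply it by $\eta(p)$. By properties (i)--(iii), the
resulting vector $\Phi_0$ differs negligibly from $\Psi'_0$. Apply Lemma
\ref{dyson} to it with $N=L$ and $\ell'=a$, for which $\lambda'\le w^{1/3}$.
The terms of $H'$ that contain $\cA$, applied to the Dyson sum, have norm at
most $CvL$. For $s\ge w^{-1/2}$ they are negligible, by
Eqs.~(\ref{transient}) and (\ref{rough}). Duhamel's formula gives
\begin{equation}\label{first}
 \|U(s,0)\Psi'_0-e^{-isH_0}\Phi_0\|\le Cw^{1/3},\qquad 0\le s\le a .
\end{equation}
If $w^{-1/2}\le t\le a$, the theorem follows from Eqs.~(\ref{first}) and
(\ref{free}) and from Lemma \ref{undress} with $d=t/2$. If $v_0=0$, then $B=1$,
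Lemma \ref{undress} is not needed, and all $t\le a$ are covered. From now on
$t>a$.

\subsection{Chain of independent slices}

Put $t_j=a+(j-1)\ell$ and $M=\lfloor(t-a)/\ell\rfloor\le\tau w^{-1/3}$. The
intervals $I_j=[t_j-a/2,\,t_{j+1}-a/2)$ of the variable $y$ are disjoint, so
they define independent factors $\mathcal F_j$ of Fock space.

Given a particle vector $\xi$, start the Dyson sum at time $t_j$ from
$\eta(p)\xi\otimes|0\rangle$ and run it for a time $\ell-a$. Then apply
$e^{-iaH_0}$ and project on the states with all quanta in $I_j$. This defines a
map $S_j:L^2\to L^2\otimes\mathcal F_j$. Since $H_0+W$ is symmetric,
Eq.~(\ref{residual}) gives $\|S_j\|\le1+w^2$. We set
\begin{equation}
 \Phi_1=e^{-iaH_0}\Phi_0,\qquad \Phi_{j+1}=S_j\Phi_j\quad(1\le j\le M),
\end{equation}
treating the quanta already present as passive. Each $\Phi_j$ has norm at most
2 and at most $L+2JM\le w^{-1}$ quanta, all at $y<t_j-a/2$.

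\emph{Position.} The Landau--Kolmogorov inequality, applied to
$S_j$ conjugated by $e^{isx}$ for one component $x$, states that
\[
 \|\operatorname{ad}_x^\mu S_j\|\le
 C\,\|S_j\|^{1-\mu/\mu'}\|\operatorname{ad}_x^{\mu'}S_j\|^{\mu/\mu'},
 \qquad \mu<\mu' .
\]
With Eq.~(\ref{rough}) and $\mu'$ large, this gives
$\|\operatorname{ad}_x^\mu S_j\|\le C_\mu(v\ell L)^\mu$. Commuting $x^\mu$
through $S_j$, we find
\[
 \|x^\mu\Phi_{j+1}\|\le(1+w^2)\|x^\mu\Phi_j\|
 +C_\mu\sum_{\mu'=1}^{\mu}(v\ell L)^{\mu'}\|x^{\mu-\mu'}\Phi_j\| .
\]
Initially $\|x^\mu\Phi_1\|\le C_\mu(1+va)^\mu$. Induction on $\mu$ yields
\begin{equation}\label{position}
 \|\jx^\mu\Phi_j\|\le C_\mu(jv\ell L)^\mu\le C_\mu'\,r^\mu .
\end{equation}

\emph{Momentum.} We have $M(\ell/m^2+v^2\ln\ell+\lambda^4)\le C\tau$. By
property (ii) and Eq.~(\ref{expmom}), $\|e^{c\cdot p}\Phi_j\|\le e^{C\tau}$
whenever $c$ lies along a coordinate axis and $|c|=1/P$. Where $\eta\ne1$ we
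have $|p|/P\ge\tau L/2$. Hence $(1-\eta)\Phi_j$ is negligible.

\emph{Comparison with the exact evolution.} On $[t_j,t_{j+1}]$ consider the
Dyson sum started from $\eta\Phi_j$, with the coupling functions restricted to
$y\ge t_j-a/2$. In this sum the old quanta are exactly passive. By
Eqs.~(\ref{rough}) and (\ref{position}), all its terms satisfy
$\|\jx^\mu\,\cdot\,\|\le C_\mu w^{-C}r^\mu$, and $r/a=1/L$. Equations
(\ref{local}) and (\ref{transient}) then have three consequences.

First, the omitted part of the coupling and the terms containing $\cA$ act
negligibly on this sum. Second, the sum differs negligibly, term by term, from
the unrestricted sum of Lemma \ref{dyson} with $N=0$, in which the old quanta
form the auxiliary system. Third, up to time $t_{j+1}-a$ the coupling functions
may be restricted further to $I_j$, so the projection in $S_j$ has a negligible
effect.

Duhamel's formula, with Eqs.~(\ref{terms}) and (\ref{residual}), now gives
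\begin{equation}\label{vec}
 \|U(t_{j+1},t_j)\Phi_j-\Phi_{j+1}\|\le Cv\sqrt a .
\end{equation}
Let $\rho_j$ be the reduced state of $\Phi_j$. Lemma \ref{second}(a), with
Eq.~(\ref{free}) for the gap, gives
\begin{equation}\label{red}
 \|\rho_{j+1}-e^{\ell\cL}\rho_j\|_1\le C(\lambda^3+v\sqrt a+v^{5/2}\ell).
\end{equation}
On the last interval $[t_{M+1},t]$, which is shorter than $\ell$, the same
comparison and Eq.~(\ref{free}) show that both evolutions are free up to
$O(\lambda)$. We therefore put $\Phi=e^{-i(t-t_{M+1})H_0}\eta\,\Phi_{M+1}$.

Since $U$ is unitary and $e^{s\cL}$ is a contraction, the errors
(\ref{first}), (\ref{vec}) and (\ref{red}) add. Thus the norm of
$U(t,0)\Psi'_0-\Phi$, and the trace norm distance between the reduced state of
$\Phi$ and $e^{t\cL}\cC\rho(0)$, are both at most
\begin{equation}
 C\big[w^{1/3}+\lambda+M(\lambda^3+v\sqrt a+v^{5/2}\ell)\big]
 \le C\tau^4w^{1/6}L^3\ln^3\ell\le C\tau^4w^{1/7}.
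\end{equation}
Finally, $\Phi$ satisfies the hypotheses of Lemma \ref{undress} with $d=a/2$,
and the exact state is $B(t)U(t,0)\Psi'_0$ up to a phase. This proves
Eq.~(\ref{main}). \qed

\end{document}
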